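\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{normalization}[theorem]{Normalization}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\begin{frontmatter}
\title{A Necessary and Sufficient Condition on Domains for Boundary Differentiability of Solutions of Elliptic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the boundary points of an arbitrary bounded domain in $\R^n$ at which the solutions of Poisson's equation, or of a uniformly elliptic equation with Lipschitz coefficients, are differentiable. The criterion uses a distance defined through Hardy's inequality, which plays the role of extremal length in every dimension. At flat points we estimate this distance from both sides by a signed volume and a capacitary square function. We also prove that no series of Wiener's type can characterize differentiability.
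\end{abstract}

\begin{keyword}
Elliptic equations \sep Boundary differentiability \sep Wiener criterion \sep Angular derivative \sep Hardy inequality
\end{keyword}
\end{frontmatter}

\section{Introduction}

The subject of this paper is the differentiability at a boundary point of the solutions of
\begin{equation}\label{eq}
\left\{\begin{aligned}
Lz:=-a^{ij}(x)\frac{\partial^2z}{\partial x_i\partial x_j}&=f&&\text{in }\Omega,\\
z&=0&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
Here $\Omega\subset\R^n$ $(n\ge2)$ is an arbitrary bounded domain, $f\in L^\infty(\Omega)$, and $a=(a^{ij})$ is symmetric, uniformly elliptic and Lipschitz continuous on $\R^n$. Since $Lz=-\dv(a\nabla z)+b\cdot\nabla z$ with $b$ bounded, \eqref{eq} has a unique weak solution in $H^1_0(\Omega)$, which is bounded and continuous in $\Omega$. The solution with $f\equiv1$ is denoted by $\tau$.

After an affine change of variables, the boundary point under study is $0$, $a(0)=I$ and $\Omega\not\subset\bar B_1$. We call $z$ \emph{differentiable at $0$} if $z(x)=p\cdot x+o(|x|)$ for some $p\in\R^n$ as $x\to0$ in $\Omega$. We call $0$ a \emph{point of differentiability} if this holds for every $f$.

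Wiener \cite{Wi} characterized the points of continuity by a series of capacities. For differentiability, most known conditions are only sufficient. Li and Wang \cite{LW} showed that convexity of $\Omega$ is enough. Li and Zhang \cite{LZ}, whose paper is our starting point, weakened convexity to $\gamma$-convexity, an exterior Dini condition at every boundary point. They deduced from a theorem of Safonov \cite{Sa} that the Dini integral cannot be allowed to diverge. Pointwise versions and related growth estimates are in \cite{HLW,HLZ,LXZ,TL}; see also the survey \cite{AN}. These results admit rough coefficients, but their hypotheses take no account of compensation between inward and outward deviations of the boundary.

For the Laplacian above a Lipschitz graph $x_n=\Phi(x')$, Burdzy \cite{Bu}, Carroll \cite{Ca} and Gardiner \cite{Ga} found the exact test for a finite nonzero normal derivative, provided that one of the integrals $\int\Phi^\pm|x'|^{-n}dx'$ is finite. Kozlov and Maz'ya \cite{KM} obtained an asymptotic formula for graphs of small slope, with a remainder given by the Dini integral of the squared slope. The only complete answer that we know concerns simply connected plane domains. There Rodin and Warschawski \cite{RW} and Jenkins and Oikawa \cite{JO} characterized the existence of an angular derivative by extremal length; see \cite[Chapter V]{GM}. Their method rests on conformal mapping.

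We give a complete answer for all domains in all dimensions. To our knowledge it is new already for $L=-\Delta$. We need two definitions.

\begin{definition}[\textbf{Hardy distance}]
For $0<r<R\le1$, let $d(r,R)$ be the supremum of the numbers $\delta$ for which there is a locally Lipschitz function $\varphi$ on $\Omega$ with $\varphi=0$ in $\Omega\cap B_r$, $\varphi=\delta$ in $\Omega\setminus B_R$ and
\begin{equation}\label{hardy}
\int_\Omega|\nabla\varphi|^2\psi^2\le\int_\Omega|\nabla\psi|^2\qquad\forall\,\psi\in C_c^\infty(\Omega).
\end{equation}
We put $D(r)=d(r,1)-\frac n2\log\frac1r$.
\end{definition}

\begin{definition}[\textbf{Flat point}]
$\Omega$ is \emph{flat at $0$} if there is a unit vector $\nu$ such that, for every $\eps>0$ and all small $r$, $\Omega\cap B_r\subset\{\nu\cdot x>-\eps|x|\}$ and $(B_r\cap\{\nu\cdot x>\eps|x|\})\setminus\Omega$ has capacity zero.
\end{definition}

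\begin{remark}
Thus $d$ is the largest distance between two spheres in a conformal metric $|\nabla\varphi|\,|dx|$. Hardy's inequality replaces the area constraint in the definition of extremal length. Each admissible $\varphi$ gives a lower bound for $d$, and each $\psi$ gives an upper bound. For example, let $\alpha(s)(\alpha(s)+n-2)$, with $\alpha(s)\ge0$, be the first Dirichlet eigenvalue of $s^{-1}\Omega\cap\partial B_1$. Radial functions $\varphi$ give Carleman's bound
\begin{equation}\label{carl}
d(r,R)\ge\int_r^R\Big(\alpha(s)+\frac{n-2}2\Big)\frac{ds}s .
\end{equation}
For a hemisphere $\alpha=1$, which explains the constant $\frac n2$ in $D$.
\end{remark}

Our main result is the following.

\begin{theorem}\label{main}
The origin is a point of differentiability if and only if one of the following conditions holds:
\begin{enumerate}
\item[\rm(A)] $\displaystyle\lim_{r\to0}\int_r^1\Big(\frac sr\Big)^{n/2}e^{-d(r,s)}\,ds=0$;
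\item[\rm(B)] $\Omega$ is flat at $0$ and $D(r)$ has a finite limit as $r\to0$.
\end{enumerate}
Condition {\rm(A)} holds exactly when $\tau=o(|x|)$. Condition {\rm(B)} holds exactly when $\tau$ is differentiable at $0$ and is not $o(|x|)$. At every flat point there is $c>0$ such that
\begin{equation}\label{asym}
\tau(x)=e^{-D(|x|)}\big(c\,\nu\cdot x+o(|x|)\big),\qquad x\in\Omega .
\end{equation}
\end{theorem}

We next estimate $D$ in Euclidean terms. For $v\in H^1_0(\Omega)$ and $p\in\R^n$ let
\[
F_r(v,p)^2=r^{-n}\int_{\Omega\cap B_r}\big(|\nabla v-p|^2+r^{-2}|v-p\cdot x|^2\big).
\]
The number $e(r)=\inf\{F_r(v,p):v\in H^1_0(\Omega),\ |p|=1\}$ measures, in the sense of capacity, how far $\Omega\cap B_r$ is from a half-ball. Put
\[
\cV(r)=\int_r^1\Big(1-2\frac{|\Omega\cap\partial B_s|}{|\partial B_s|}\Big)\frac{ds}s,\qquad \cE(r)=\int_r^1e(s)^2\,\frac{ds}s .
\]

\begin{theorem}\label{euclid}
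If $\Omega$ is flat at $0$, there are constants $c,C>0$ such that
\[
c\,\cE(r)-C\le D(r)-\cV(r)\le C\,\cE(r)+C
\]
for all small $r$. If $\cE(0)<\infty$, then $D(r)-\cV(r)$ has a finite limit.
\end{theorem}

\begin{corollary}\label{cor}
{\rm(i)} Let $\Omega$ be flat at $0$ with $\cE(0)<\infty$. Then $0$ is a point of differentiability if and only if $\cV(r)$ has a limit in $(-\infty,+\infty]$.

{\rm(ii)} Let $\Omega$ be flat at $0$ with $\cV$ bounded below. Then {\rm(A)} holds if and only if $\cV(r)+\cE(r)\to\infty$, and {\rm(B)} holds if and only if $\cV(r)$ and $\cE(r)$ have finite limits.

{\rm(iii)} Let $\Omega_1,\Omega_2$ be disjoint domains with $0$ on both boundaries. Then {\rm(B)} holds for both if and only if both are flat at $0$ and $\cV_1,\cV_2,\cE_1,\cE_2$ have finite limits.
\end{corollary}

The corollary follows at once from \eqref{asym} and Theorem \ref{euclid}; for (iii) note that $\cV_1+\cV_2\ge0$. The choice $v=x_n-\Phi(x')$ shows that $\cE(0)<\infty$ for a Lipschitz graph with $\int|\nabla\Phi|^2|x'|^{1-n}dx'<\infty$. In general no graph structure is needed, and the comparison plane may change with the scale.

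Each term of Wiener's series depends only on the congruence class of one annular piece of $\Omega$. Our last theorem shows that no criterion built from such data can describe differentiability.

\begin{theorem}\label{nogo}
For every $n\ge2$ there are bounded domains $\Omega_1,\Omega_2$, of class $C^1$ near $0$, with the following properties.

{\rm(i)} For every $M>1$ and all small $r$, the sets $\Omega_i\cap\{r<|x|<Mr\}$, $i=1,2$, are equal or are mirror images of each other.

{\rm(ii)} The origin is a point of differentiability for $\Omega_1$, while $\tau(x)/|x|$ is unbounded in $\Omega_2$.
\end{theorem}

\begin{remark}
(i) Our coefficients are Lipschitz, whereas those of \cite{LW,LZ} are only continuous, and we do not treat that larger class. For Lipschitz coefficients the theorem of \cite{LZ} is a special case. Its corner points satisfy (A) by \eqref{carl} and the Faber--Krahn inequality. At its flat points the exterior Dini condition forces $\cV$ to have a limit in $(-\infty,+\infty]$.

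(ii) Several ideas are borrowed. Metrics satisfying \eqref{hardy} were introduced by Agmon \cite{Ag} to bound the decay of solutions. The construction of Hardy weights from the ratio of two positive solutions is developed in \cite{DFP}. A variational formula for exponential decay rates in periodic media is due to Schroeder \cite{Sc}, and Theorem \ref{dual} below resembles Agler's interpolation theorem for the Sobolev space of an interval \cite{Agl}. Section 4 refines Carleman's differential inequality. The positivity used there is a second order form of the Friedland--Hayman inequality \cite{FH}, whose stability is studied in \cite{AKN}. Section 5 uses polarization; see \cite{BS}.
\end{remark}

In Section 2 we identify $d$ exactly in terms of the angle between two subspaces of $H^1_0(\Omega)$. Theorem \ref{main} is proved in Section 3, Theorem \ref{euclid} in Section 4, and Theorem \ref{nogo} in Section 5.

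\begin{notation}
\begin{enumerate}
\item $x=(x',x_n)$, $B_r=\{|x|<r\}$, $B_r^+=B_r\cap\{x_n>0\}$.
\item $S=\partial B_1$, $S_+=S\cap\{x_n>0\}$, $\sigma=\frac{n-2}2$, $\kappa=\int_{S_+}\omega_n^2=\frac{|S|}{2n}$.
\item $H=H^1_0(\Omega)$. Its elements are extended by zero.
\item $N_r(v)=\big(r^{-n}\int_{B_r}v^2\big)^{1/2}$.
\item $c$ and $C$ are positive constants independent of the scale.
\end{enumerate}
\end{notation}

\section{Properties of the Hardy distance}

Give $H$ the inner product $\langle v,w\rangle=\int\nabla v\cdot\nabla w$ and the corresponding norm. Let $P_rv$ be the element of least norm that equals $v$ in $B_r$. Let $Q_Rv$ be the element of least norm that equals $v$ outside $B_R$. These are orthogonal projections. Their kernels consist of the functions vanishing in $B_r$ and outside $B_R$, respectively. In particular, functions in $P_rH$ are harmonic in $\Omega\setminus\bar B_r$, and functions in $Q_RH$ are harmonic in $\Omega\cap B_R$. Put
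\[
m(r,R)=\|P_rQ_R\|\le1 .
\]
This number is nondecreasing in $r$ and nonincreasing in $R$.

We use three standard facts. First, if $V\in Q_RH$ and $\zeta$ is a cutoff function vanishing outside $B_R$, then $\|\zeta V\|^2=\int V^2|\nabla\zeta|^2$. Hence
\begin{equation}\label{cacc}
\|P_rV\|\le Cr^\sigma N_{2r}(V)\qquad(2r\le R).
\end{equation}
Second, the absolute value of a solution with zero boundary data is a subsolution across $\partial\Omega$, so the local maximum principle \cite[Chapter 8]{GT} applies to it in full balls. Third, $P_r$ and $Q_R$ are balayage operators: if $v\in H$ is superharmonic in $\Omega$, then $P_rv$ and $Q_Rv$ are superharmonic and at most $v$.

\begin{theorem}\label{dual}
For $0<r<R\le1$ we have $\cosh d(r,R)=1/m(r,R)$.
\end{theorem}

\begin{proof}
1. Write $P,Q,m$ without indices. By the cutoff identity and Rellich's theorem, $PQ$ is compact. It does not annihilate a positive superharmonic function, so $m>0$.

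The operator $PQP$ is compact, self-adjoint and nonnegative, and has norm $m^2$. It preserves the closed cone of superharmonic functions, whose span is dense in $H$. For $v$ in this cone, $m^{-2k}(PQP)^kv$ converges to the projection of $v$ on the top eigenspace, and this projection is nonzero for some $v$. So there is a superharmonic eigenfunction $U$ of norm one. With $V=QU/m$ we have
\[
PV=mU,\qquad QU=mV,\qquad \|V\|=1,\qquad\langle U,V\rangle=m .
\]
Both functions are positive in $\Omega$. Moreover $V\ge mU$ with equality in $B_r$, and $U\ge mV$ with equality outside $B_R$. Each is harmonic off one of the two spheres and has smooth values on its intersection with $\Omega$, so both are locally Lipschitz. Finally $m<1$, since otherwise $U=V$ would be harmonic in all of $\Omega$.

2. Choose $\lambda\in(0,1)$ with $m=2\lambda/(1+\lambda^2)$. Then $\lambda<m$, so
\[
W_+=V-\lambda U,\qquad W_-=U-\lambda V
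\]
are positive. Since $m-\lambda=\lambda(1-\lambda m)$, we have $W_+=\lambda W_-$ in $B_r$ and $W_-=\lambda W_+$ outside $B_R$. Thus
\[
\varphi=\tfrac12\log\frac{W_+}{\lambda W_-}
\]
equals $0$ in $\Omega\cap B_r$ and $\log(1/\lambda)$ in $\Omega\setminus B_R$.

Let $\psi\in C_c^\infty(\Omega)$ and $\zeta_\pm=\psi^2/W_\pm$. Then $\zeta_+-\lambda\zeta_-$ vanishes outside $B_R$, and $\zeta_--\lambda\zeta_+$ vanishes in $B_r$. Therefore
\[
\langle W_+,\zeta_+\rangle+\langle W_-,\zeta_-\rangle=\langle V,\zeta_+-\lambda\zeta_-\rangle+\langle U,\zeta_--\lambda\zeta_+\rangle=0 .
\]
With $\Xi=\frac12\nabla\log(W_+W_-)$, this identity reads
\[
\int\psi^2|\nabla\varphi|^2=\int\big(2\psi\nabla\psi\cdot\Xi-\psi^2|\Xi|^2\big)\le\int|\nabla\psi|^2 .
\]
Hence $\cosh d\ge\cosh\log(1/\lambda)=1/m$.

3. Conversely, let $\varphi$ be admissible with $\delta>0$. After truncation, $0\le\varphi\le\delta$. We have the pointwise identity
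\[
|\nabla(\psi\cosh\varphi)|^2-|\nabla(\psi\sinh\varphi)|^2=|\nabla\psi|^2-\psi^2|\nabla\varphi|^2 .
\]
Taking $\psi=v/\cosh\varphi$ and using \eqref{hardy}, we get $\|v\tanh\varphi\|\le\|v\|$ for $v\in C_c^\infty(\Omega)$, and then for all $v\in H$.

The function $w=V\tanh\varphi/\tanh\delta$ vanishes in $B_r$ and equals $V$ outside $B_R$. So $\langle w,U\rangle=0$ and $\langle w,V\rangle=1$. Consequently
\[
1=\langle w,V-mU\rangle\le\coth\delta\,\sqrt{1-m^2},
\]
that is, $\cosh\delta\le1/m$.
\end{proof}

\section{Differentiability at the boundary}

We treat first the points at which the gradient vanishes and then the flat points. At the end we show that there are no other points of differentiability.

\subsection{Differentiability with zero gradient}

In the next two lemmas $A$ is either $-\Delta$ or $-\dv(a\nabla)$. The inner product, the projections and $m$ are those of the energy form of $A$. Estimate \eqref{cacc} and the local maximum principle remain valid. Put
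\[
\Sigma_A(r)=\int_r^1(s/r)^{n/2}m(r,s)\,ds .
\]
By Theorem \ref{dual}, condition (A) says that $\Sigma_{-\Delta}(r)\to0$.

Consider functions $z\in H$ which satisfy, for some constant $K$,
\begin{equation}\label{pert}
Az=g+\dv G\ \text{ in }\Omega,\qquad|g|\le K(1+|\nabla z|),\qquad|G|\le K|x||\nabla z| .
\end{equation}
Testing with $z-Q_rz$ and using Poincar\'e's inequality in $B_r$, we obtain
\begin{equation}\label{local}
\|z-Q_rz\|\le Cr^{\frac n2+1}\big(1+r^{-\frac n2}\|\nabla z\|_{L^2(B_r)}\big).
\end{equation}
Since $|a(x)-I|\le C|x|$, every solution of \eqref{eq} satisfies \eqref{pert} with $A=-\Delta$.

\begin{lemma}[\textbf{Key iteration}]\label{key1}
If $\Sigma_A(r)\to0$ and $z$ satisfies \eqref{pert}, then $N_r(z)=o(r)$.
\end{lemma}

\begin{proof}
Let $r_k=2^{-k}$, $z_k=z-Q_{r_k}z$ and $J_k=r_k^{-n/2}\|P_{r_k}z\|$. By \eqref{local}, $\|z_k\|\le Cr_k^{n/2+1}(1+J_k)$. Since $z_j-z_{j+1}=Q_{r_{j+1}}z_j$,
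\[
z=Q_1z+\sum_{j<k}Q_{r_{j+1}}z_j+z_k .
\]
Apply $P_{r_k}$. For $j\le k-2$, monotonicity gives
\[
r_j^{\frac n2+1}m(r_k,r_{j+1})\le C\int_{r_{j+2}}^{r_{j+1}}s^{\frac n2}m(r_k,s)\,ds ,
\]
and $m(r_k,1)$ is bounded in the same way by the integral over $(\frac12,1)$. Hence
\[
J_k\le C\big(\Sigma_A(r_k)+r_k\big)\Big(1+\max_{j\le k}J_j\Big).
\]
It follows that $J_k$ is bounded, and then that $J_k\to0$.

By Sobolev's inequality with an exponent $p>2$, the mean of $|z|=|P_{r_k}z|$ over $B_{r_k}$ is at most $Cr_k^{n/2-n/p}$, which tends to zero. By Poincar\'e's inequality, the means of $z$ over $B_{r_k}$ and $B_{r_{k+1}}$ differ by at most $Cr_kJ_k$. So these means are $o(r_k)$. One more application of Poincar\'e's inequality gives $N_{r_k}(z)=o(r_k)$.
\end{proof}

\begin{lemma}\label{conv}
Let $\tau_A\in H$ solve $A\tau_A=1$. Then, for $r<1/16$,
\[
\Sigma_A(r)\le Cr+CN_{4r}(\tau_A)/r .
\]
\end{lemma}

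\begin{proof}
Let $16r\le s\le1$ and $V\in Q_sH$ with $\|V\|=1$. Let $h,h_r\in H$ solve $Ah=\operatorname{sign}(V)1_{B_{4r}}$ and $Ah_r=1_{B_{4r}}$ in $\Omega$, so that $|h|\le h_r$. By \eqref{cacc} and the local maximum principle,
\[
\|P_rV\|\le Cr^{\sigma-n}\int_{B_{4r}}|V|=Cr^{\sigma-n}\langle h,V\rangle .
\]
Take a cutoff function $\zeta$ equal to $0$ in $B_{s/2}$ and to $1$ outside $B_s$. Then $\langle h,V\rangle=\langle\zeta h,V\rangle\le\|\zeta h\|$. Since $Ah=Ah_r=0$ in $\Omega\setminus\bar B_{s/4}$,
\[
\|\zeta h\|\le Cs^\sigma\sup_{B_s\setminus B_{s/2}}h_r\le Cs^{\sigma-n}\int_{B_{2s}\setminus B_{s/4}}h_r .
\]
Thus
\[
(s/r)^{n/2}m(r,s)\le Cr^{-n-1}s^{-1}\int_{B_{2s}\setminus B_{s/4}}h_r .
\]
Integrate over $16r<s<1$ and use $\int h_r=\int_{B_{4r}}\tau_A$. The range $r<s<16r$ contributes at most $Cr$.
\end{proof}

\begin{theorem}\label{zero}
If {\rm(A)} holds, every solution of \eqref{eq} is $o(|x|)$. If $\tau=o(|x|)$, then {\rm(A)} holds.
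\end{theorem}

\begin{proof}
The first statement follows from Lemma \ref{key1} with $A=-\Delta$ and the local maximum principle.

Suppose that $\tau=o(|x|)$, and let $A=-\dv(a\nabla)$. For large $K$,
\[
A(1-e^{-K\tau})=Ke^{-K\tau}\big(1-b\cdot\nabla\tau+K\,a\nabla\tau\cdot\nabla\tau\big)\ge c>0 .
\]
Hence $\tau_A\le C\tau$, and $\Sigma_A(r)\to0$ by Lemma \ref{conv}. The function $\tau_{-\Delta}$ satisfies \eqref{pert} for this $A$, so $N_r(\tau_{-\Delta})=o(r)$ by Lemma \ref{key1}. Now Lemma \ref{conv} for $-\Delta$ gives (A).
\end{proof}

\subsection{Differentiability at flat points}

From now on the inner product is again that of $-\Delta$.

\begin{normalization}\label{norm}
Let $\Omega$ be flat at $0$.

(1) We take $\nu=e_n$ and add to $\Omega$ the sets of capacity zero in the definition of flatness, for a sequence $\eps\to0$. This changes neither $H$ nor the solutions nor, by Theorem \ref{dual}, the distance $d$. For every $\eps>0$, the domain now lies between the cones $\{x_n>\pm\eps|x|\}$ near $0$.

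(2) We let $u\in H$ solve $-\Delta u=1_B$, where $B$ is a ball in $\Omega\setminus\bar B_1$. Then $u>0$ in $\Omega$ and $u\in Q_1H$. We put $q(r)=u(re_n)/r$.
\end{normalization}

We first record two barrier estimates. The first Dirichlet eigenfunction $g$ of a cap slightly larger than $S_+$ has homogeneity exponent in $(\frac34,1)$. So $L(|x|^{3/4}g)\ge1$ in $\Omega$ near $0$. For a cap slightly smaller than $S_+$ the exponent lies in $(1,\frac54)$. Then $h=|x|^{5/4}g$ satisfies $-\Delta h\le0$ and $Lh\le C$ in the corresponding cone. By comparison, for every solution $z$ of \eqref{eq} and small $|x|$,
\begin{equation}\label{barrier}
|z|\le C|x|^{3/4}\ \text{ in }\Omega,\qquad \min(u,\tau)\ge c|x|^{5/4}\ \text{ in }\{x_n>|x|/2\}.
\end{equation}

\begin{lemma}\label{cpt}
Let $r_j\to0$, and let $z_j\in H$ solve $Lz_j=f_j$, or $-\Delta z_j=f_j$, in $\Omega\cap B_{r_j}$. Suppose that $N_{r_j}(z_j)\le C$ and $r_j^2\|f_j\|_\infty\to0$. Then a subsequence of $z_j(r_j\,\cdot)$ converges, locally uniformly and in $H^1_{\rm loc}(B_1)$, to a function which is harmonic in $B_1^+$ and zero elsewhere.
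\end{lemma}

\begin{proof}
The rescaled functions $w_j$ are locally bounded in $L^\infty$ and in $H^1$, and the rescaled operators tend to $-\Delta$. Interior estimates give convergence on compact subsets of $B_1^+$. The subsolutions $|w_j|$ vanish in $\{x_n<-\eps_j\}$, where $\eps_j\to0$. So the weak Harnack inequality gives $|w_j|\le C(|x_n|+\eps_j)^\beta$ locally, for some $\beta>0$. This proves local uniform convergence to a function $w$ as stated. For every cutoff function $\zeta$,
\[
\int\zeta^2|\nabla w_j|^2=-2\int\zeta w_j\nabla\zeta\cdot\nabla w_j+o(1)\to-2\int\zeta w\nabla\zeta\cdot\nabla w=\int\zeta^2|\nabla w|^2 .
\]
So the convergence in $H^1_{\rm loc}$ is strong.
\end{proof}

The limit in Lemma \ref{cpt} extends harmonically by odd reflection. Arguing by contradiction, we obtain a dimensional constant $C_n$ with the following property. For $\theta\in(0,\frac14)$, $r<r(\theta)$ and $V\in Q_rH$, there is $\mu\in\R$ with
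\begin{equation}\label{step}
|\mu|\le C_n\frac{N_r(V)}r,\qquad F_{\theta r}(V,\mu e_n)\le C_n\theta\,\frac{N_r(V)}r .
\end{equation}

\begin{lemma}\label{blow}
As $r\to0$, $u(r\,\cdot)/(rq(r))\to x_n^+$ locally uniformly and in $H^1_{\rm loc}(\R^n)$.
\end{lemma}

\begin{proof}
Let $M(r)=\sup_{B_r}u$. Nonnegative harmonic functions in $B_1^+$ that vanish on $\{x_n=0\}$ satisfy $\sup_{B_{1/2}^+}w\le K_0\sup_{B_{1/4}^+}w$ with a dimensional $K_0$. Fix $K>\max(K_0,4)$. By Lemma \ref{cpt}, for small $r$ the inequality $M(r)\le KM(r/2)$ implies $M(r/2)\le KM(r/4)$. By \eqref{barrier} it holds for arbitrarily small dyadic $r$, hence for all small dyadic $r$.

The functions $u(r\,\cdot)/M(r)$ are therefore locally bounded. Every limit is a positive harmonic function in the half-space with zero boundary values and with supremum $1$ on $B_1$. So it equals $x_n^+$.
\end{proof}

In particular $q(\theta r)/q(r)\to1$ locally uniformly in $\theta>0$. Hence, for small $r$,
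\begin{equation}\label{slow}
\tfrac12(s/r)^{1/4}\le q(s)/q(r)\le2(r/s)^{1/4}\qquad(0<s\le r).
\end{equation}

\begin{lemma}[\textbf{Key iteration}]\label{key2}
Let $z\in H$ satisfy $\|z\|\le K$ and $\|z-Q_rz\|\le Kr^{\sigma+7/4}$ for all $r\le1$. Then there is a unique number $\Lambda(z)$ such that
\[
N_r\big(z-\Lambda(z)u\big)\le CKr^{3/2}\qquad(r\le1).
\]
Moreover $|\Lambda(z)|\le CK$, and $C$ is independent of $z$.
\end{lemma}

\begin{proof}
By Lemma \ref{blow}, $F_{\theta r}(u,q(r)e_n)=o(q(r))$. Together with \eqref{step}, this gives, for a fixed small $\theta$ and all $r\le r_0$,
\[
N_{\theta r}\Big(V-\frac\mu{q(r)}u\Big)\le\tfrac12\theta^{3/2}N_r(V).
\]
Let $r_k=\theta^kr_0$ and $c_0=0$. Given $c_k$, apply this inequality with $r=r_k$ and
\[
V=z-c_ku-(z-Q_{r_k}z),
\]
and put $c_{k+1}=c_k+\mu/q(r_k)$. By Poincar\'e's inequality, $N_{r_k}(z-Q_{r_k}z)\le CKr_k^{7/4}$. So $n_k=N_{r_k}(z-c_ku)$ satisfies
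\[
n_{k+1}\le\tfrac12\theta^{3/2}n_k+CKr_k^{7/4}.
\]
Hence $n_k\le CKr_k^{3/2}$ and $|c_{k+1}-c_k|\le CKr_k^{1/2}/q(r_k)$. By \eqref{slow}, $c_k$ converges to a number $\Lambda$ with $|\Lambda-c_k|\le CKr_k^{1/2}/q(r_k)$. The estimates follow, because $N_r(u)$ is comparable to $rq(r)$. Uniqueness holds because $r^{1/2}=o(q(r))$.
\end{proof}

\begin{theorem}\label{flat}
Let $\Omega$ be flat at $0$. Every solution of \eqref{eq} satisfies
\begin{equation}\label{exp}
z(x)=q(|x|)\big(\Lambda(z)x_n+o(|x|)\big),\qquad x\in\Omega,
\end{equation}
and $\Lambda(\tau)>0$. Moreover $D(r)+\log q(r)$ has a finite limit.
\end{theorem}

\begin{proof}
1. By \eqref{barrier} and Caccioppoli's inequality, $r^{-n/2}\|\nabla z\|_{L^2(B_r)}\le Cr^{-1/4}$. So \eqref{local} shows that Lemma \ref{key2} applies to $z$. Thus $z(r\,\cdot)/(rq(r))\to\Lambda(z)x_n^+$ in $L^2_{\rm loc}$. The convergence is locally uniform by Lemma \ref{cpt}. Since $x_n^+=x_n+o(|x|)$ in $\Omega$, we get \eqref{exp}.

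As $\tau\ge0$, we have $\Lambda(\tau)\ge0$. If $\Lambda(\tau)=0$, then $N_r(\tau)\le Cr^{3/2}$, contrary to \eqref{barrier}.

2. \emph{Claim:} $\|P_ru\|^2/(r^nq(r)^2)\to n\kappa$.

Consider the functions of finite Dirichlet integral that vanish in $\{x_n<0\}$ and equal $x_n$ in $B_1^+$. Their least Dirichlet integral is $n\kappa$, and it is attained by $x_n^+\min(1,|x|^{-n})$. Weak limits of $(P_ru)(r\,\cdot)/(rq(r))$ belong to this class, which gives the lower bound.

For the upper bound, compare $P_ru$ with $\zeta(\cdot/r)u$, where $\zeta$ is Lipschitz, compactly supported and equal to $1$ in $B_1$. Use Lemma \ref{blow}, and then let $\zeta$ approach $\min(1,|x|^{-n})$.

3. On $Q_1H$, the map $\Lambda$ is a bounded linear functional with $\Lambda(u)=1$. Let $\|\Lambda\|>0$ be its norm. By \eqref{cacc} and Lemma \ref{key2}, for $V\in Q_1H$,
\[
\|P_rV-\Lambda(V)P_ru\|\le Cr^{\frac{n+1}2}\|V\| .
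\]
Hence $m(r,1)/(r^{n/2}q(r))\to\sqrt{n\kappa}\,\|\Lambda\|$. In particular $m(r,1)\to0$, so Theorem \ref{dual} gives $d(r,1)=\log(2/m(r,1))+o(1)$. The last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{zero} settles the statements about (A). Theorem \ref{flat} gives \eqref{asym}. It also shows that under (B) all solutions are differentiable at $0$ and $\tau$ is not $o(|x|)$.

Conversely, suppose that $\tau=p\cdot x+o(|x|)$ in $\Omega$ and that $\tau$ is not $o(|x|)$. Then $p\ne0$; put $\nu=p/|p|$. Given a small $\eps$, take $r$ such that $|\tau-p\cdot x|\le\frac\eps2|p||x|$ in $\Omega\cap B_r$. Since $\tau>0$, we get $\Omega\cap B_r\subset\{\nu\cdot x>-\eps|x|\}$.

On the connected set $\Gamma=B_r\cap\{\nu\cdot x>\eps|x|\}$, the $H^1_{\rm loc}$ function $\min(\tau/|x|,\frac\eps2|p|)$ takes only the values $0$ and $\frac\eps2|p|$. So it is constant. Since $\tau$ is not $o(|x|)$, $\Omega$ meets $\Gamma$ when $\eps$ is small, and the constant is positive. The quasicontinuous representative of $\tau$ is therefore positive quasi-everywhere in $\Gamma$. It vanishes quasi-everywhere outside $\Omega$, so $\Gamma\setminus\Omega$ has capacity zero.

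Thus $\Omega$ is flat at $0$, and \eqref{asym} shows that $D(r)$ has a finite limit.
\end{proof}

\section{Geometric properties of flat points}

In this section we prove Theorem \ref{euclid}, keeping Normalization \ref{norm}. We begin with two lemmas on the sphere. For $G\subset S$ let
\[
\mathcal B_G(v,w)=\int_G\big(\nabla v\cdot\nabla w-(n-1)vw\big).
\]

\begin{lemma}\label{hemi}
If $0\ne w\in H^1(S_+)$ is orthogonal in $L^2(S_+)$ to all linear functions, then
\[
\mathcal B_{S_+}(w,w)>\frac{\mathcal B_{S_+}(w,\omega_n)^2}{n^2\kappa}.
\]
\end{lemma}

\begin{proof}
Write $\mathcal B=\mathcal B_{S_+}$ and $\ell=\omega_n$, and expand in orthonormal Neumann eigenfunctions of $S_+$. The eigenvalue of $\mathcal B$ on the constants is $-(n-1)$. The next eigenfunctions are $\omega_1,\dots,\omega_{n-1}$, which are orthogonal to both $w$ and $\ell$. The remaining eigenvalues $\mu_j$ $(j\ge1)$ are at least $n+1$.

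Let $\ell_0\ne0$ and $\ell_j$ be the coefficients of $\ell$. Define the sequences $\mathbf a=(\mu_j^{1/2}\ell_j)_{j\ge1}$ and $\mathbf b=(\mu_j^{-1/2}\ell_j)_{j\ge1}$. Since $\mathcal B(\ell,\ell)=0$,
\[
|\mathbf a|^2=(n-1)\ell_0^2,\qquad|\mathbf b|\le\frac{|\mathbf a|}{n+1},\qquad\kappa=\frac{|\mathbf a|^2}{n-1}+\mathbf a\cdot\mathbf b .
\]
Write $w=\tilde w+s\ell$, where $\tilde w$ has mean zero, and put $\mathbf x=(\mu_j^{1/2}\tilde w_j)_{j\ge1}$. Orthogonality to $\ell$ gives $s=-\mathbf x\cdot\mathbf b/\kappa$, and hence $\mathbf x\ne0$. Also
\[
\mathcal B(w,\ell)=\mathbf x\cdot\mathbf a,\qquad\mathcal B(w,w)=|\mathbf x|^2+2s\,\mathbf x\cdot\mathbf a .
\]
Using $2(\mathbf x\cdot\mathbf a)(\mathbf x\cdot\mathbf b)\le(\mathbf a\cdot\mathbf b+|\mathbf a||\mathbf b|)|\mathbf x|^2$, we obtain
\[
\kappa\,\mathcal B(w,w)-\frac{\mathcal B(w,\ell)^2}{n^2}\ge\Big(\frac1{n-1}-\frac1{n+1}-\frac1{n^2}\Big)|\mathbf a|^2|\mathbf x|^2>0 .\qedhere
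\]
\end{proof}

\begin{lemma}\label{slice}
There are $\eps_0,c,C>0$ depending only on $n$ with the following property. Let $0\le\psi\in H^1(S)$ satisfy $\int_S\psi^2=\kappa$, $|\psi-\omega_n^+|\le\eps_0$, and $\psi=0$ on $\{\omega_n<-\eps_0\}$. Let $G=\{\psi>0\}$, and let $\ell=p\cdot\omega$ be the projection of $\psi$ in $L^2(G)$ on the linear functions. Put
\[
w=\psi-\ell,\qquad Y=\|w\|_{H^1(G)},\qquad y=1-2|G|/|S| .
\]
Then
\[
\mathcal B_S(\psi,\psi)=\kappa(ny+\beta),\qquad\text{where}\quad y^2+cY^2\le\beta\le CY^2 .
\]
\end{lemma}

\begin{proof}
Below, $o(1)$ refers to $\eps_0\to0$. Note that $p=e_n+o(1)$ and $y=o(1)$.

1. Let $\vartheta$ be the latitude with respect to the pole $p/|p|$, so that $\ell=|p|\sin\vartheta$. Then $\{\vartheta>\eps\}\subset G\subset\{\vartheta>-\eps\}$ with $\eps=o(1)$. On almost every meridian, $G$ consists of an interval $(h,\pi/2]$ with $|h|\le\eps$ and of intervals $I\subset(-\eps,\eps)$.

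At the ends of $I$ we have $w=-\ell$, so $|I|\le C\int_I|w'|^2$. Also $|w|=o(1)$ on $I$. On the main interval,
\[
\ell(h)^2=w(h)^2\le\sup_{(h,1)}w^2\le C\int_h^1\big(|w'|^2+w^2\big).
\]
Integrating over the meridians gives, for $\eps\le\delta<1$,
\begin{equation}\label{layer}
\int_{G\triangle\{\ell>0\}}\ell^2=o(1)\min(1,Y^2),\qquad\int_{G\cap\{\vartheta<\delta\}}w^2\le(C\delta+o(1))Y^2 .
\end{equation}

2. By orthogonality $\int_G\ell^2=\kappa-\int_Gw^2$. By \eqref{layer}, $\int_G\ell^2=\kappa|p|^2+o(1)\min(1,Y^2)$. Hence $|p|^2-1=O(\min(1,Y^2))$. Since $|\nabla\ell|^2=|p|^2-\ell^2$ and $|G|=n\kappa(1-y)$,
\[
\mathcal B_G(\ell,\ell)=|p|^2|G|-n\int_G\ell^2=-n\kappa y+o(1)\min(1,Y^2).
\]
Integration by parts on $S$ gives $\mathcal B_G(\psi,\ell)=0$. Therefore
\[
\mathcal B_G(w,\ell)=n\kappa y+o(1)\min(1,Y^2),\qquad\kappa\beta=\mathcal B_G(w,w)+o(1)Y^2 .
\]
In particular $|y|\le CY$ and $|\beta|\le CY^2$.

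3. Suppose that the lower bound fails. Then there is a sequence with $\eps_0\to0$, $Y>0$ and $\limsup(\beta-y^2)/Y^2\le0$. Along a subsequence, $w/Y$ converges weakly in $H^1$ on compact subsets of $S_+$ to some $\bar w$ with $\|\bar w\|_{H^1(S_+)}\le1$. By \eqref{layer}, $1_Gw/Y\to1_{S_+}\bar w$ in $L^2(S)$. So $\bar w$ is orthogonal to the linear functions, and
\[
\frac{\kappa(\beta-y^2)}{Y^2}\to1-n\int_{S_+}\bar w^2-\frac{\mathcal B_{S_+}(\bar w,\omega_n)^2}{n^2\kappa}.
\]
If $\bar w=0$, the limit is $1$. Otherwise it is positive by Lemma \ref{hemi}, because $1-n\int\bar w^2\ge\mathcal B_{S_+}(\bar w,\bar w)$. This is a contradiction.
\end{proof}

The next lemma compares the geometric quantity $e$ with the excess
\[
X(r)=\min_{p\in\R^n}F_r(u,p)/q(r).
\]

\begin{lemma}\label{excess}
There is $\theta\in(0,1)$ such that, for all small $r$,
\[
e(r)\le CX(r),\qquad X(\theta r)\le\tfrac12X(r)+Ce(r).
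\]
\end{lemma}

\begin{proof}
1. By Lemma \ref{blow}, $X(r)\to0$ and the minimizer is $p=q(r)(e_n+o(1))$. The choice $v=u/|p|$ gives the first inequality.

2. \emph{Claim:} $|\xi'|\le CF_r(z,\xi)+o(1)|\xi|$ for all $z\in H$ and $\xi\in\R^n$.

Let $\zeta\in C_c^\infty(B_1)$. Since $\int_\Omega\partial_n(z\,\zeta(x/r))=0$, we have
\[
r^{-n}\int_\Omega\partial_n\big((\xi\cdot x)\zeta(x/r)\big)=O(F_r(z,\xi)).
\]
By flatness the left side is $-\int(\xi'\cdot x')\zeta(x',0)\,dx'+o(1)|\xi|$. The claim follows by taking $\zeta$ equal to $x_i$ times a radial bump, $i<n$.

3. Let $(v,\nu)$ almost attain $e(r)$; the error can be made arbitrarily small and we omit it. Write $q,X,e$ for the values at $r$. By the claim, after changing the sign of the pair if necessary, $\nu=e_n+o(1)$. Put
\[
z=u-|p|v,\qquad\xi=p-|p|\nu .
\]
Then $F_r(z,\xi)\le Cq(X+e)$. The vector $\xi$ is the difference of two vectors of equal length whose directions tend to $e_n$, so $\xi_n=o(|\xi|)$. The claim now gives $|\xi|\le Cq(X+e)$. Thus $N_r(z)\le Crq(X+e)$.

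Let $V=Q_rz$ and $z_1=z-V$. Since $u$ is harmonic in $\Omega\cap B_r$ and $\int\nu\cdot\nabla z_1=0$,
\[
\|z_1\|^2=\langle z,z_1\rangle=-|p|\int_{\Omega\cap B_r}(\nabla v-\nu)\cdot\nabla z_1 .
\]
So $\|z_1\|\le Cr^{n/2}qe$, and hence $N_r(V)\le Crq(X+e)$. Take $\mu$ from \eqref{step}. As $u=|p|v+z_1+V$,
\[
F_{\theta r}(u,|p|\nu+\mu e_n)\le C(\theta)qe+C\theta q(X+e).
\]
Choose $\theta$ small and recall that $q(\theta r)/q(r)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{euclid}]
1. Let $t=\log|x|$ and write $u(e^t\omega)=\rho(t)\psi(t,\omega)$, where $\int_S\psi^2=\kappa$. Put $\eta=\rho'/\rho-1$. Testing the equation with $u$ times a radial function gives
\[
\kappa e^{(n-2)t}\rho\rho'=\int_{B_{e^t}}|\nabla u|^2 .
\]
By Lemma \ref{blow}, as $t\to-\infty$ we have $\rho(t)\sim e^tq(e^t)$, $\eta\to0$, and $\psi\to\omega_n^+$ uniformly.

Fix a very negative $t_0$. Lemma \ref{slice} applies to $\psi(t,\cdot)$ for almost every $t<t_0$. Differentiating the last identity and using $\int_S\psi\psi_t=0$, we obtain
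\begin{equation}\label{ric}
\eta'+n\eta+\eta^2=ny+\beta+\kappa^{-1}\|\psi_t\|_{L^2(S)}^2 .
\end{equation}
Put $Z^2=Y^2+\kappa^{-1}\|\psi_t\|^2_{L^2(S)}$. In steps 1 and 2, $\int$ without limits means $\int_{\log r}^{t_0}dt$. By Theorem \ref{flat} and the definition of $\cV$,
\begin{equation}\label{DV}
D(r)-\cV(r)=\int(\eta-y)+\text{const}+o(1).
\end{equation}

Multiply \eqref{ric} by $2\eta/n$ and use $2y\eta\le y^2+\eta^2$. This gives
\[
\tfrac1n(\eta^2)'+\eta^2\le y^2+C|\eta|(\eta^2+Z^2).
\]
Let $\delta=\sup_{t\le t_0}|\eta|$, which is as small as we wish. Since $y^2\le CZ^2$,
\begin{equation}\label{eta}
\int\eta^2\le\int y^2+C\delta\int Z^2+C .
\end{equation}
Integrating \eqref{ric} and using \eqref{eta} and $\beta\ge y^2+cY^2$, we find
\begin{equation}\label{two}
c\int Z^2-C\le\int(\eta-y)\le C\int Z^2+C .
\end{equation}
If $\int Z^2$ stays bounded as $r\to0$, then so does $\int\eta^2$, and \eqref{ric} shows that $\int(\eta-y)$ converges.

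2. It remains to compare $\int Z^2$ with $\cE(r)$. We have
\[
\rho^2\big(\kappa\eta^2+\|\psi_t\|_{L^2(S)}^2\big)=\|u_t-u\|_{L^2(S)}^2 ,
\]
and $u_t-u=x\cdot(\nabla u-p)-(u-p\cdot x)$ in $\Omega$ for every $p$. Also $Y$ is comparable to the distance in $H^1(G)$ from $\psi$ to the linear functions. Hence
\begin{equation}\label{ZX}
\int_{t-1}^t(Z^2+\eta^2)\,ds\le CX(e^t)^2 .
\end{equation}

For the reverse direction, let $p(s)\cdot\omega$ be the projection of $e^{-s}u(e^s\omega)$ on the linear functions in $L^2(\{\omega_n>\frac12\})$. Separating radial and tangential derivatives, we get on the slice $G=\{\psi(s,\cdot)>0\}$
\[
\|\nabla u-p(s)\|_{L^2(G)}+e^{-s}\|u-p(s)\cdot x\|_{L^2(G)}+|p'(s)|\le Cq(e^s)(Z+|\eta|).
\]
Hardy's inequality gives
\[
\int_{-\infty}^te^{ns}|p(s)-p(t)|^2ds\le\frac4{n^2}\int_{-\infty}^te^{ns}|p'(s)|^2ds .
\]
We use $p(t)$ as a competitor in the definition of $X(e^t)$. With \eqref{slow} this yields
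\begin{equation}\label{XZ}
X(e^t)^2\le C\int_{-\infty}^te^{s-t}(Z^2+\eta^2)\,ds .
\end{equation}

Now integrate \eqref{ZX} and \eqref{XZ} in $t$. The part of \eqref{XZ} with $s<\log r$ contributes a bounded amount, by \eqref{ZX}. In view of \eqref{eta}, each of $1+\int Z^2$ and $1+\int X(e^t)^2$ is at most a constant times the other. By Lemma \ref{excess}, the same holds for $1+\int X(e^t)^2$ and $1+\cE(r)$. The theorem follows from \eqref{DV} and \eqref{two}.
\end{proof}

\section{Failure of local criteria}

We now prove Theorem \ref{nogo}. For a compactly supported Lipschitz function $\phi$ on $\R^{n-1}$, let $u_\phi$ be the positive harmonic function in $\{x_n>\phi\}$ that vanishes on the boundary and satisfies $u_\phi-x_n\to0$ at infinity. We extend it by zero. By the maximum principle, $u_\phi$ decreases when $\phi$ increases, and
\begin{equation}\label{shift}
u_\phi(x-\rho e_n)\le u_{\chi}(x)\le u_\phi(x+\rho e_n)\qquad\text{if }|\chi-\phi|\le\rho .
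\end{equation}
For $\phi\in C_c^\infty(\R^{n-1}\setminus\{0\})$ the function $u_\phi$ is Lipschitz, and we put $T(\phi)=\partial_nu_\phi(0)>0$. We write $\phi_\rho=\rho\phi(\cdot/\rho)$, and we denote by $*$ the reflection $x_1\mapsto-x_1$.

\begin{lemma}\label{mult}
Let $\phi,\chi\in C_c^\infty(\R^{n-1}\setminus\{0\})$ and $\eps>0$. For every small $\delta$ and all $\rho<\rho(\delta)$,
\[
(1-\eps)T(\phi)u_{\chi_\rho}\le u_{\phi+\chi_\rho}\le(1+\eps)T(\phi)u_{\chi_\rho}\qquad\text{in }B_\delta .
\]
In particular $|T(\phi+\chi_\rho)-T(\phi)T(\chi)|\le\eps\,T(\phi)T(\chi)$.
\end{lemma}

\begin{proof}
For small $\delta$ we have $|u_\phi-T(\phi)x_n|\le\frac\eps2T(\phi)x_n$ in $B_\delta^+$. As $\rho\to0$, \eqref{shift} and odd reflection show that $u_{\phi+\chi_\rho}\to u_\phi$ and $u_{\chi_\rho}\to x_n$ in $C^1$ near the closed hemisphere $\partial B_\delta\cap\{x_n\ge0\}$. So the inequalities hold on that hemisphere, and the maximum principle extends them to $B_\delta$.
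\end{proof}

\begin{lemma}\label{polar}
Let $\phi,\chi\ge0$ be nonzero smooth functions with disjoint compact supports in $\{x_1>0\}$. Then $T(\phi+\chi^*)<T(\phi+\chi)<1$.
\end{lemma}

\begin{proof}
The second inequality is Hopf's lemma. For the first, let $v=u_{\phi+\chi}$ and $w=u_{\phi+\chi^*}$. Let $Q=\{x_1>0,\,x_n>0\}$, and let $K$ be the closure of $\{0<x_n<\phi+\chi\}$. In $\{x_n\ge0\}$ put
\[
s=v+v^*-w-w^*,\qquad g=v^*-\max(w,w^*).
\]
Both functions vanish on $\{x_n=0\}$ and at infinity.

The function $g$ is superharmonic in $Q$ and equals $s/2$ on $\{x_1=0\}$. The function $s$ is even in $x_1$ and harmonic off $K\cup K^*$. On $K$ we have $v=0$ and $\min(w,w^*)=0$, so $s=g$ there. Hence $\inf s\ge\inf_Qg\ge\frac12\inf s$, where both infima are at most $0$. It follows that $s\ge0$, and that $g\ge0$ in $Q$.

If $g\equiv0$ in $Q$, then $\max(w,w^*)$ is harmonic there. By the strong maximum principle it coincides with $w$ or with $w^*$. This is impossible, since each of these vanishes on an open subset of $Q$ and $v^*>0$. So $g>0$ in $Q$, and therefore $s>0$ in $\{x_n>0\}$. Hopf's lemma gives $\partial_ns(0)>0$, which is the first inequality.
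\end{proof}

\begin{proof}[Proof of Theorem \ref{nogo}]
1. Fix a nonzero smooth function $0\le\phi\le1$ supported in $\{\frac12<|x'|<1,\ x_1>0\}$. For $j\ge1$ let
\[
\alpha_j^+=j^{-1}\big(\phi+\phi_{1/(4j)}\big),\qquad\alpha_j^-=j^{-1}\big(\phi+\phi^*_{1/(4j)}\big),\qquad\beta_j=-j^{-1}\phi .
\]
By Lemma \ref{polar} and Hopf's lemma, $T(\alpha_j^-)<T(\alpha_j^+)<1<T(\beta_j)$.

Choose $N_j$ with $(T(\alpha_j^+)/T(\alpha_j^-))^{N_j}\ge4T(\beta_j)$. Let $N_j'$ be the least integer with $T(\alpha_j^+)^{N_j}T(\beta_j)^{N_j'}\ge2$. Then $T(\alpha_j^-)^{N_j}T(\beta_j)^{N_j'}\le\frac12$.

For each sign, form a sequence $\chi^1,\chi^2,\dots$ by listing, for $j=1,2,\dots$ in turn, $N_j$ copies of $\alpha_j^\pm$ followed by $N_j'$ copies of $\beta_j$. The products $\prod_{i\le k}T(\chi^i)$ tend to $0$ for the minus sign and are unbounded for the plus sign. Since $\chi^k\ge-\phi$, there is $C_0$ with $u_{\chi^k}(re_n)\le C_0r$ for all $k$ and $r>0$.

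2. We choose $\frac12\ge\delta_1>\rho_1>\delta_2>\rho_2>\cdots$ inductively, the same for both signs. Write
\[
\Phi_k=\sum_{i\le k}\chi^i_{\rho_i},\qquad T_k=T(\Phi_k).
\]
First take $\delta_k$ so small that $u_{\Phi_{k-1}}(\delta_ke_n)\ge\frac12T_{k-1}\delta_k$ and that Lemma \ref{mult} applies to $\Phi_{k-1}$ and $\chi^k$ with $\eps=2^{-k-1}$ and $\delta=\delta_k$. Then take $\rho_k<\rho(\delta_k)$ so small that $\rho_k\operatorname{Lip}(u_{\Phi_{k-1}})\le2^{-k}\delta_k$. We also require that the ratio between the scales of consecutive bumps tend to infinity.

With these choices $T_k$ is comparable to $\prod_{i\le k}T(\chi^i)$. Let $\Phi=\lim\Phi_k$. By \eqref{shift} and Lemma \ref{mult},
\[
\frac{u_\Phi(re_n)}r\le2C_0T_{k-1}+2^{-k}\quad(\delta_{k+1}\le r\le\delta_k),\qquad\frac{u_\Phi(\delta_{k+1}e_n)}{\delta_{k+1}}\ge\frac{T_k}2-2^{-k}.
\]

3. Let $\Omega_1$ and $\Omega_2$ be the sets $B_2\cap\{x_n>\Phi\}$ for the minus sign and the plus sign, respectively. The slopes of the bumps tend to zero, so both domains are $C^1$ near $0$. For fixed $M$ and small $r$, the annulus $\{r<|x|<Mr\}$ meets at most one bump. This gives (i).

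By the boundary Harnack inequality, $u_\Phi$ is comparable near $0$ to the function $u$ of Normalization \ref{norm}. So $q(r)\to0$ for $\Omega_1$, while $q$ is unbounded for $\Omega_2$. Assertion (ii) follows from Theorem \ref{flat}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Agl} J. Agler, Nevanlinna--Pick interpolation on Sobolev space, Proc. Amer. Math. Soc. 108 (1990) 341--351.
\bibitem{Ag} S. Agmon, Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations, Princeton University Press, 1982.
\bibitem{AKN} M. Allen, D. Kriventsov, R. Neumayer, Sharp quantitative Faber--Krahn inequalities and the Alt--Caffarelli--Friedman monotonicity formula, Ars Inven. Anal. (2023).
\bibitem{AN} D. E. Apushkinskaya, A. I. Nazarov, The normal derivative lemma and surrounding issues, Russian Math. Surveys 77 (2022) 189--249.
\bibitem{BS} F. Brock, A. Yu. Solynin, An approach to symmetrization via polarization, Trans. Amer. Math. Soc. 352 (2000) 1759--1796.
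\bibitem{Bu} K. Burdzy, Brownian excursions and minimal thinness III. Applications to the angular derivative problem, Math. Z. 192 (1986) 89--107.
\bibitem{Ca} T. F. Carroll, A classical proof of Burdzy's theorem on the angular derivative, J. London Math. Soc. 38 (1988) 423--441.
\bibitem{DFP} B. Devyver, M. Fraas, Y. Pinchover, Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon, J. Funct. Anal. 266 (2014) 4422--4489.
\bibitem{FH} S. Friedland, W. K. Hayman, Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions, Comment. Math. Helv. 51 (1976) 133--161.
\bibitem{Ga} S. J. Gardiner, A short proof of Burdzy's theorem on the angular derivative, Bull. London Math. Soc. 23 (1991) 575--579.
\bibitem{GM} J. B. Garnett, D. E. Marshall, Harmonic Measure, Cambridge University Press, 2005.
\bibitem{GT} D. Gilbarg, N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.
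\bibitem{HLW} Y. Huang, D. Li, L. Wang, Boundary behavior of solutions of elliptic equations in nondivergence form, Manuscripta Math. 143 (2014) 525--541.
\bibitem{HLZ} Y. Huang, D. Li, K. Zhang, Pointwise boundary differentiability of solutions of elliptic equations, arXiv:1901.06065.
\bibitem{JO} J. A. Jenkins, K. Oikawa, Conformality and semi-conformality at the boundary, J. Reine Angew. Math. 291 (1977) 92--117.
\bibitem{KM} V. Kozlov, V. Maz'ya, Asymptotic formula for solutions to elliptic equations near the Lipschitz boundary, Ann. Mat. Pura Appl. 184 (2005) 185--213.
\bibitem{LW} D. Li, L. Wang, Boundary differentiability of solutions of elliptic equations on convex domains, Manuscripta Math. 121 (2006) 137--156.
\bibitem{LZ} D. Li, K. Zhang, An optimal geometric condition on domains for boundary differentiability of solutions of elliptic equations, arXiv:1901.06062.
\bibitem{LXZ} Y. Lian, W. Xu, K. Zhang, Boundary Lipschitz regularity and the Hopf lemma on Reifenberg domains for fully nonlinear elliptic equations, Manuscripta Math. 166 (2021).
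\bibitem{RW} B. Rodin, S. E. Warschawski, Extremal length and the boundary behavior of conformal mappings, Ann. Acad. Sci. Fenn. Ser. A I Math. 2 (1976) 467--500.
\bibitem{Sa} M. V. Safonov, Boundary estimates for positive solutions to second order elliptic equations, arXiv:0810.0522.
\bibitem{Sc} C. Schroeder, Green's functions for the Schr\"odinger operator with periodic potential, J. Funct. Anal. 77 (1988) 60--87.
\bibitem{TL} C. Torres-Latorre, Boundary estimates for non-divergence equations in $C^1$ domains, arXiv:2410.15782.
\bibitem{Wi} N. Wiener, The Dirichlet problem, J. Math. Phys. 3 (1924) 127--146.
\end{thebibliography}

\end{document}
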